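\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{open}{Open Problem}
\newenvironment{proof}[1][Proof]
 {\begin{trivlist}\item[\hskip\labelsep{\bf #1.}]}
 {\hfill$\square$\end{trivlist}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Flattening Single-vertex Origami:\\ the Long Case is PSPACE-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rigid paper creased along rays from one boundary vertex can always be flattened without collisions if its angle at the vertex is below $2\pi$. Panina and Streinu, who proved this, asked how to decide reconfigurability when the angle is larger.

We determine the complexity of their problem. For every $\varepsilon>0$ it is PSPACE-complete for angles between $2\pi$ and $2\pi+\varepsilon$, whether the vertex lies on the boundary or in the interior. For a boundary vertex, deciding whether the paper can be flattened is also PSPACE-complete. When a motion exists, it may have to be exponentially long. As a consequence, it is PSPACE-hard to decide whether a folded state of a flat polygonal sheet can be reached by collision-free rigid folding, even if no two creases meet.
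\end{abstract}

\section{Introduction}

This paper resolves Open Problem 2 of Panina and Streinu \cite{PS}, which concerns collision-free motions of a single-vertex origami with more than a full turn of paper. The answer is the following.

\medskip
{\em Reconfiguring a single-vertex origami becomes PSPACE-complete as soon as the paper angle may exceed $2\pi$, by however little.}

\head{Single-vertex origami.} In rigid origami the faces of a crease pattern are stiff panels and the creases are hinges. When all creases issue from one vertex, a small sphere about that vertex meets the paper in a polygonal chain. The chain is open for a boundary vertex and closed for an interior one, and its length is the paper angle. Folding the paper amounts to moving this chain without self-intersection.

\head{Less than a full turn.} By the carpenter's rule theorem of Connelly, Demaine and Rote \cite{CDR} and Streinu \cite{S}, planar chains never lock. Streinu and Whiteley \cite{SW} carried the theorem to open spherical chains shorter than $\pi$ and closed ones of length at most $2\pi$. Panina and Streinu \cite{PS} extended it to all open chains shorter than $2\pi$. For a fixed angle deficit, their motion has polynomially many steps.

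\head{More than a full turn.} Longer chains describe saddle-shaped, or hyperbolic, vertices. Berry, Lee-Trimble and Santangelo \cite{BLS} found that the almost flat states of such a vertex form a connected space. On the other hand, two arbitrary states need not be connected by a motion \cite{SW}. We know of no earlier lower bound on the difficulty of deciding when they are.

\begin{theorem}\label{thm:main}
Fix $\varepsilon>0$. Each of the following problems is PSPACE-complete for simple spherical chains of length in $(2\pi,2\pi+\varepsilon)$.
\begin{enumerate}
\item[(a)] Can a given open chain be flattened?
\item[(b)] Can an open chain be moved between two given configurations?
\item[(c)] Can a closed chain be moved between two given configurations?
\end{enumerate}
Hardness holds even when the creases are given by integer vectors whose entries are polynomially bounded in the number of edges.
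\end{theorem}

\begin{theorem}\label{thm:long}
There is $\eta>0$ such that, for every $\varepsilon>0$, each of these problems has positive instances with an arbitrarily large number $n$ of edges in which every successful motion has total fold-angle variation at least $2^{n^\eta}$.
\end{theorem}

Thus a plan made of steps that change each fold angle monotonically, as those of \cite{PS} do, needs exponentially many steps. Our instances overlap so little that they can be trimmed to fit in the plane, and this gives a result about ordinary flat paper.

\begin{cor}\label{cor:flat}
It is PSPACE-hard to decide whether a given folded state of a flat simple polygon can be reached from the unfolded state by a collision-free rigid motion. This holds even if the creases are pairwise disjoint and lie on concurrent lines.
\end{cor}

\head{Earlier hardness results.} Joseph and Plantinga \cite{JP} proved PSPACE-hardness for a planar arm among polygonal obstacles. The closest work to ours is that of Alt, Knauer, Rote and Whitesides \cite{AKRW}, who proved it without obstacles for trees in the plane and for chains in space. The idea of making a linkage serve as its own obstacle is already in their work. They rely on branching or on the third dimension, and a spherical chain has neither.

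For origami, Akitaya et al.\ \cite{A+} showed that it is NP-hard to decide whether a pattern with many vertices can leave the flat state. Collisions play no role there. Eppstein \cite{E} proved PSPACE-completeness for a discrete model of flaps attached to a table. Arkin, Fekete and Mitchell \cite{AFM} proved NP-hardness when bends must be made one at a time, and Biedl, Lubiw and Sun \cite{BLSun} gave a net that cannot be folded rigidly into its polyhedron.

\head{The idea.} Three edges run once around the equator and overlap slightly. The two ends of the chain are folded into each other there, like a seam in sheet metal. The geometry of the sphere prevents the overlap from shrinking, and a small catch prevents it from growing. The seam therefore encloses a thin channel of bounded height.

The channel holds many layers of the chain. Every second layer is slightly too long and must wrinkle in one of two places, and wrinkles at the same place compete for height. This competition performs a computation. If the computation succeeds, the catch has room to open and the whole chain unfolds.

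\section{Preliminaries}

We fix the model, state the published results that we use, and prepare a combinatorial problem for the reduction.

\subsection{Spherical chains and their motions}

\head{Chains.} A {\em chain} is a sequence of points on the unit sphere, consecutive ones joined by great-circle arcs of length in $(0,\pi)$. It is {\em simple} if its edges meet only at the common endpoints of consecutive edges. The {\em fold angle} at a vertex is the signed turning angle there. In an input, each vertex is specified by a rational vector along its crease.

\head{Motions.} A {\em motion} is a continuous family of simple chains with constant edge lengths. A {\em flattening} is a continuous family $P(\tau)$, $0\le\tau\le1$, with constant edge lengths, such that $P(\tau)$ is simple for $\tau<1$ and all fold angles of $P(1)$ vanish. Contact is allowed at the last instant because flat paper of angle above $2\pi$ lies on top of itself. The hardness does not come from this convention: in our negative instances, one fold angle always exceeds $1/4$.

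\subsection{Previous results}

\begin{theorem}[Streinu and Whiteley \cite{SW}]\label{thm:SW}
Every simple open spherical chain of length less than $\pi$ can be flattened.
\end{theorem}

By composing with rotations, we may keep any one edge fixed.

\begin{theorem}[Canny \cite{C}]\label{thm:canny}
Given a set defined by a quantifier-free formula in polynomial inequalities of bounded degree with rational coefficients, and two rational points of the set, one can decide in polynomial space whether a path in the set joins them.
\end{theorem}

The {\em solution graph} of a Boolean formula has the satisfying assignments as vertices, two being adjacent if they differ in one variable.

\begin{theorem}[Gopalan, Kolaitis, Maneva and Papadimitriou \cite{GKMP}]\label{thm:GKMP}
It is PSPACE-complete to decide whether two satisfying assignments of a 3-CNF formula are connected in its solution graph. There are such formulas on $\nu$ variables with a component of diameter $2^{\Omega(\sqrt\nu)}$.
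\end{theorem}

\subsection{Token systems}

The following game is a rewording of the constraint logic of Hearn and Demaine \cite{HD}.

A {\em token system} has $m$ tokens and $k$ columns. Each token owns two {\em slots}, which lie in different columns, and each slot has weight $1$ or $2$. A {\em placement} puts every token on one of its slots. It is {\em legal} if the occupied slots of each column weigh at most $2$ in total. A {\em move} transfers one token to its other slot.

An initial legal placement is given. Column $k$ contains a single slot, the {\em key slot}, which has weight $1$ and is initially occupied. A {\em solution} is a sequence of moves through legal placements that ends when the key slot is first vacated.

\begin{lemma}\label{lem:tokens}
Deciding whether a token system has a solution is PSPACE-hard. There are solvable systems of size polynomial in $\nu$ whose solutions all have $2^{\Omega(\sqrt\nu)}$ moves.
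\end{lemma}

\begin{proof}
Take a 3-CNF formula on $\nu\ge2$ variables and satisfying assignments $\sigma\ne\sigma'$. Delete duplicate clauses and clauses containing complementary literals. Repeat literals so that every clause has three.

Each variable gets a token whose slots are named by its two literals. The token sits on the false one. All other tokens are {\em relays}, with a {\em rest} slot and an {\em output} slot. Literal slots and output slots are called {\em signals}. We use three kinds of column.
\begin{itemize}
\item A {\em splitter} holds one signal of weight $2$ and two rest slots of weight $1$.
\item A {\em merger} holds two signals of weight $1$ and one rest slot of weight $2$.
\item A {\em terminal} holds at most three signals of weight $1$.
\end{itemize}
In a splitter or merger, legality says exactly that an occupied signal forces every relay with a rest slot in that column onto its output.

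Use a tree of splitters to copy each literal once for every occurrence in a clause, and once more if it is true under $\sigma'$. Put the three copies belonging to a clause in a terminal. Feed the $\nu$ extra copies into a tree of mergers, whose last output is the key slot. The key slot and each unused literal get a terminal of their own. In a legal placement the variable tokens now describe a satisfying assignment, and if the key slot is vacant this assignment is $\sigma'$.

Conversely, each satisfying assignment has a legal placement in which only the forced relays are on their outputs. We start with that of $\sigma$. To pass to an adjacent satisfying assignment, first move to their outputs the relays that it forces, working from the terminals backward. Then move the variable token. Finally return the relays that are no longer forced, working forward. No clause is overloaded, since it does not contain both literals of the changed variable.

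So a solution exists if and only if $\sigma$ and $\sigma'$ are connected, and its length is at least their distance. Theorem~\ref{thm:GKMP} gives both claims.
\end{proof}

\section{Main result: long chains are hard to flatten}\label{sec:main}

We turn a token system into a planar drawing, the {\em machine}, and then place a very small copy of it on the sphere. Take an integer $N\ge m+k$ exceeding a sufficiently large constant that depends only on $\varepsilon$. Put
\[
s=N^{-2},\quad D=N^5,\quad L=N^{16},\quad h=2.05,\quad R=2m+1,\quad c=(3k+1)D .
\]
The symbols $O(\cdot)$ and $o(1)$ refer to $N\to\infty$ and are uniform over all token systems and all times. The {\em run} of a planar edge is its horizontal extent. Its {\em rise} is its change in height from left to right.

\head{Tabs.} A slot of weight $w$ is represented by an edge of length $\mu=(25w^2+1)/10$, called a {\em tab}. Thus $\mu$ is $2.6$ or $10.1$. We say that a tab has {\em lift} $t$ if its run is $\mu-t/5$. Its rise $u$ then satisfies
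\begin{equation}\label{eq:rise}
u^2=tw^2+t(1-t)/25 .
\end{equation}
As $t$ goes from $0$ to $1$, $|u|$ increases from $0$ to $w$.

A {\em state} assigns to each slot a lift $t\in[0,1]$ and a rise $u$ obeying (\ref{eq:rise}), so that the two lifts of each token sum to $1$ and $\sum|u|\le2$ in each column. The {\em initial state} has $t=t^0$ and $u=wt^0$, where $t^0=1$ on initially occupied slots and $t^0=0$ on the others.

\head{Rows.} A state determines $R$ paths, called {\em rows}, each running from left to right. Row $2i$ carries the slots of token $i$, and odd rows carry none. Let $u_{rj}$ be the rise of the slot of row $r$ in column $j$, or $0$ if there is no such slot. Set
\[
y_{rj}=(r+1)s+\sum_{r'<r}|u_{r'j}|+\tfrac12|u_{rj}| .
\]
Row $r$ has one {\em piece} for each column $j=1,\dots,k$, which begins and ends at height $y_{rj}$. A piece without a slot is a horizontal edge of length $2D$. A piece with a slot has three edges, with vectors
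\[
(D,\,-u/2),\qquad(\mu-t/5,\;u),\qquad(D-\mu+t^0/5,\,-u/2).
\]
The middle one is the tab. The turning angle at its left end is its {\em bend}.

The row starts at $(2D,(r+1)s)$ and ends at the same height. Before each piece, and after the last, it has a {\em link}, which is an edge of run $D$. Since the lifts of a token sum to $1$, every row ends at $x=c+2D$ in every state. Piece $j$ is centered at $x=(3j+1)D+O(1)$.

\head{The machine.} There are two paths, shown in Fig.~\ref{fig:machine}. Path $B$ has the vertices
\[
b_0=(0,0),\quad b_1=(0,h),\quad b_2=(L,h),\quad b_3=(L,h-s),\quad b_4=(c+0.1,\,2.0205).
\]
Path $A$ begins with
\[
\begin{array}{lll}
a_0=(L+s,\,h+s), & a_1=(L+s,\,h-2s), & a_2=(c,\,2.02),\\
a_3=(c+2,\,2.04), & a_4=(3D,\,2.04), & a_5=(2D-s,\,(R+2)s),\\
a_6=(2D-s,\,s), & a_7=(c+2D+s,\,s), & a_8=(c+2D+s,\,(R+1)s).
\end{array}
\]
It continues to the right end of row $R$ and traverses rows $R,R-1,\dots,1$ in alternating directions, joined by vertical edges of length $s$. It ends at the left end $z_0=(2D,2s)$ of row $1$.

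We call $b_1b_2$ the {\em lid}, $b_3b_4$ the {\em bolt}, $a_1a_2$ the {\em arm}, $a_2a_3$ the {\em catch} and $a_6a_7$ the {\em base}. The tip $b_4$ of the bolt lies between the arm and the catch. Finally we add two horizontal rays: the {\em floor}, going right from $b_0$, and the {\em ceiling}, going left from $a_0$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,font=\small]
\draw[blue,thick,<-] (13.2,0)--(0,0)--(0,5)--(12,5)--(12,4.6)--(7.5,3.7);
\draw[thick,<-] (-0.7,5.5)--(12.5,5.5)--(12.5,4.1)--(7,3.5)--(8.4,4.5)--(2,4.5)
 --(0.7,1.6)--(0.7,0.3)--(9.8,0.3)--(9.8,1.3)--(9.5,1.3);
\draw (9.5,1.3)--(8.5,2.8)--(5.8,2.8)--(4.8,1.3)--(1,1.3)--(1,0.97)--(4.8,0.97)
 --(5.8,1.7)--(6.9,1.0)--(7.4,2.45)--(8.5,1.7)--(9.5,0.97)--(9.5,0.64)--(1,0.64);
\draw[red,line width=2pt] (6.9,1.0)--(7.4,2.45);
\draw[red,line width=2pt] (2.6,0.97)--(4.1,0.97);
\node[below] at (0,0) {$b_0$}; \node[left] at (0,5) {$b_1$};
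\node[right] at (12.5,5.5) {$a_0$}; \node[right] at (12.5,4.1) {$a_1$};
\node[left] at (7,3.45) {$a_2$}; \node[right] at (8.4,4.55) {$a_3$};
\node[left] at (2,4.5) {$a_4$}; \node[right] at (9.8,0.4) {$a_7$};
\node[below] at (6,0) {floor}; \node[above] at (6,5.5) {ceiling};
\node at (5,4.76) {lid}; \node at (10.2,4.55) {bolt};
\node at (10.6,3.6) {arm}; \node at (6.9,4.1) {catch};
\end{tikzpicture}
\caption{The machine for one token, not to scale. Path $B$ and the floor are blue. The two tabs are red, and the lifted one is the key tab.}
\label{fig:machine}
\end{figure}

For closed chains we also use a {\em rope} $z_0z_1\cdots z_8b_4$, where
\[
\begin{array}{lll}
z_1=(2D-\frac s2,\,2s), & z_2=(2D-\frac s2,\,(R+\frac32)s), & z_3=(3D,\,2.01),\\
z_4=(c+3D,\,2.01), & z_5=(c+3D,\,\frac s2), & z_6=(D,\,\frac s2),\\
z_7=(D,\,2.045), & z_8=(c+5,\,2.045).
\end{array}
\]
Call a drawing {\em clear} if it has no crossings and each vertex is at distance at least $s/4$ from every edge not incident to it.

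\begin{lemma}\label{lem:clear}
In every state, the machine together with the rope is clear.
\end{lemma}

\begin{proof}
The piece of row $r$ in column $j$ lies in the band $|y-y_{rj}|\le|u_{rj}|/2$, and consecutive bands are $s$ apart. The ends of consecutive rows are also $s$ apart. Pieces end within $O(1)$ of $x=3jD$ and $x=(3j+2)D$, and the edges there have slope $O(1/D)$. Hence consecutive rows are $s-O(1/D)$ apart or more. All rows lie between heights $2s$ and $2+o(1)$.

The other edges do not depend on the state and are checked from their coordinates. On the left, $z_2z_3$ passes between the first link of row $R$ and $a_5a_4$. The most crowded vertical lines are those through the catch. At $x=c+1$ one meets, going upward, the floor, rope, base and rows, followed by the rope ($2.01$), arm ($2.02$), bolt ($2.0205$), rope ($2.025$), catch ($2.03$), $a_3a_4$ ($2.04$), rope ($2.045$), lid and ceiling. These heights are exact up to $O(1/L)$.
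\end{proof}

\head{Passing to the sphere.} Put $\rho=L^{-4}$ and identify $(x,y)$ with the point of the sphere in direction $(1,\rho x,\rho y)$. Segments correspond to great-circle arcs, and the $x$-axis lies on the equator. The {\em window} is the disc of radius $20L$ about the origin. In the window, spherical lengths are $\rho(1+O(\rho^2L^2))$ times planar lengths, and angles agree up to $O(\rho^2L^2)$.

Let $q_1$ have direction $(-1,1,0)$. Let $d_0$ be the spherical distance from $-q_1$ to $a_0$, so that $d_0=\pi/4+(1+o(1))\rho L$. Follow the great circle from $-q_1$ through $a_0$ for a distance $\pi/2$, and let $q_2$ be the antipode of the point reached. With the machine in its initial state, define the open chain
\[
P=(b_4,\dots,b_0,\;q_1,\;q_2,\;a_0,a_1,\dots,z_0).
\]
Its three {\em equatorial edges} $b_0q_1$, $q_1q_2$ and $q_2a_0$ have lengths $3\pi/4$, $\pi/2$ and $\pi/2+d_0$. The first and the last take the roles of the floor and the ceiling. Their subarcs of length $\rho L/3$ next to $b_0$ and $a_0$ are called {\em stubs}.

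Let $P'$ be obtained from $P$ by reflecting the piece of the key slot in the great circle through its two ends. This preserves all edge lengths and makes the bend of the key tab negative. Adding the rope to $P$ and $P'$ gives closed chains $Q$ and $Q'$.

All four chains have length between $2\pi$ and $2\pi+O(L^{-3})$. Their vertices have integer direction vectors with entries $N^{O(1)}$, because $q_2$ and the reflection need only a bounded number of rational operations. The next two propositions are proved in Section~\ref{sec:proofs}.

\begin{prop}[Motions from solutions]\label{prop:yes}
The chains $P,P',Q,Q'$ are simple. If the token system has a solution, then $P$ can be flattened, $P$ can be moved to $P'$, and $Q$ can be moved to $Q'$.
\end{prop}

\begin{prop}[Solutions from motions]\label{prop:no}
Let $P(\tau)$, $0\le\tau\le1$, be a continuous family of chains with constant edge lengths and $P(0)=P$. Suppose that for $\tau<1$ the paths $A$ and $B$, extended by their stubs, are simple and disjoint. If the bend of the key tab in $P(1)$ is at most $1/4$, then the token system has a solution. Moreover, the total variation of the fold angles is at least a positive absolute constant times the number of moves in this solution.
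\end{prop}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:long}]
A flattening of $P$ and a motion from $P$ to $P'$ both satisfy the hypotheses of Proposition~\ref{prop:no}. So does a motion from $Q$ to $Q'$, once the rope is deleted. By the two propositions, each of the three exists if and only if the token system is solvable. Lemma~\ref{lem:tokens} now gives hardness. It also gives Theorem~\ref{thm:long}, since the chains have $O(N^2)$ edges.

For membership in PSPACE, represent a chain by vectors $v_i$, with $|v_i|^2$ and $v_{i-1}\cdot v_i$ fixed at their initial values. That two edges meet properly is a first-order condition on at most twelve coordinates, and so is expressed by a fixed quantifier-free formula. Hence the set $S$ of simple configurations has a description of polynomial size.

The same holds for the closed set $T$ of target configurations. In (b) and (c) we require each $v_i$ to point along a given vector. In (a) we require $v_{i-1}\times v_i$ and $v_i\times v_{i+1}$ to point the same way. Add one coordinate, and form the union of $S\times\{0\}$ with the cone over $T\times\{0\}$ whose apex is $(0,1)$. The instance is positive exactly when a path in this union joins the initial point to the apex. Theorem~\ref{thm:canny} applies.
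\end{proof}

\section{Proofs}\label{sec:proofs}

Throughout this section the edge $b_0q_1$ is pinned.

\subsection{The equatorial edges}

The equatorial edges keep the ceiling parallel to the floor. They let it move up and to the right, but they stop it from moving left.

\begin{lemma}\label{lem:tether}
Keep the lengths of the equatorial edges, and ignore collisions. Let $a_0=(x,y)$ range over the window, and let $d$ be its spherical distance from $-q_1$.
\begin{enumerate}
\item[(a)] A position of $a_0$ is attainable if and only if $d\ge d_0$. From its initial position, $a_0$ can follow any path of attainable positions. When $d=d_0$, the chain is straight at $q_2$.
\item[(b)] Every attainable position has $x\ge L$. Every position with $x\ge L+s$ and $y\ge h+s$ is attainable.
\item[(c)] The ceiling leaves $a_0$ to the left with slope $O(L^{-3/2})$. Apart from $q_1$ and $q_2$, the equatorial edges can meet only where the ceiling meets the floor inside the window.
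\end{enumerate}
\end{lemma}

\begin{proof}
The triangle with vertices $-q_1$, $a_0$, $-q_2$ has sides $d$ and $\pi/2-d_0$ at $a_0$, and its third side is $\pi/2$. By the spherical law of cosines, its angle $\omega$ at $a_0$ satisfies
\[
\cos\omega=-\tan d_0/\tan d .
\]
Both $d$ and $d_0$ are $\pi/4+O(\rho L)$. So there is a solution exactly when $d\ge d_0$. It depends continuously on $d$ and equals $\pi$ when $d=d_0$. Measuring $\omega$ always in the same sense proves (a).

For (b), use
\[
\sqrt2\,\cos d=\frac{1-\rho x}{\sqrt{1+\rho^2(x^2+y^2)}} .
\]
This shows that $d$ increases with $x$ and with $y$ when both are positive. It also shows that $d\ge d_0$ implies $x\ge L+s-O(\rho L^2)\ge L$.

Finally, $\pi-\omega=O(\sqrt{\rho L})=O(L^{-3/2})$. The ceiling leaves $a_0$ in the direction opposite to $-q_2$. It therefore makes the angle $\pi-\omega$ with the direction toward $-q_1$, which is the planar point $(-1/\rho,0)$. This gives the slope. It follows that the three edges stay close to the equator and run monotonically through the longitudes from $0$ to $2\pi+\arctan(\rho x)$. Only the longitudes between $b_0$ and $a_0$ are covered twice, which proves (c).
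\end{proof}

\subsection{The seam holds}

We prove Proposition~\ref{prop:no}, using two elementary facts about the plane.

\head{Order.} Two disjoint segments, or a point and a segment, that meet a common vertical line lie one above the other. This order cannot change while they move continuously, remain disjoint, and continue to meet a common vertical line.

\head{Trapping.} Let a segment $f$ lie above $e$ and below $e'$. Suppose that the right ends of $e$ and $e'$ are joined by a path of length $\ell$ that avoids $f$ and lies to the right of the left end of $f$. Then $f$ extends at most $\ell$ beyond the right end of $e$. Otherwise $f$ would span the horizontal range of the path, which starts below $f$ and ends above it. The same holds with left and right exchanged.

\medskip
Put $W=N^2$. Call a configuration {\em tight} if
\begin{enumerate}
\item[(T1)] $|a_0|\le3L$;
\item[(T2)] the $x$-coordinate of each vertex of $A$ and $B$ is within $W$ of its initial value;
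\item[(T3)] $x(b_4)\le x(a_2)+\frac12$ and $x(a_3)\ge x(a_2)+1$.
\end{enumerate}
These inequalities are strict in $P$. Fix $\tau_1<1$, and let $[0,\tau^*]$ be the longest initial subinterval of $[0,\tau_1]$ on which $P(\tau)$ is tight. The next three lemmas concern times in $[0,\tau^*]$.

The paths $A$ and $B$ each have planar length less than $3L$, so by (T1) they stay in the window. The planar length of each of their edges therefore changes by $O(\rho^2L^3)$, which is less than $1/D$. Lemma~\ref{lem:tether} also applies. Below we use only the stubs of the floor and the ceiling.

\begin{lemma}[The channel]\label{lem:strip}
The vertices $b_4$, $a_2$ and all later vertices of $A$ have heights between $0$ and $h+o(1)$. Each edge after $a_2$ of length at least $D/2$ has slope $O(1/D)$, and its run is within $O(1/D)$ of the initial one. Every edge of a row keeps its left-to-right direction.
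\end{lemma}

\begin{proof}
By (T2), the runs of the lid, the arm and the bolt are within $O(W)$ of their lengths. Their rises are thus $O(\sqrt{WL})$, and their slopes are $O(N^{-7})$.

The listed vertices satisfy $D\le x\le c+3D=O(N^6)$, so they stay above the floor and below the lid. Since $|b_1|\le h+1/D$, the lid has height at most $h+O(1/N)$ over this range. This proves the first claim. The edges after $a_2$ then have rise $O(1)$, which gives the second. Each edge of a row has length at least $2.6-1/D$, which exceeds $h+o(1)$, so it never becomes vertical.
\end{proof}

\begin{lemma}[The frame]\label{lem:frame}
We have $x(b_4)\le x(a_2)+0.1+o(1)$ and $|a_0|\le2L$. Every vertex of $A$ and $B$ has moved horizontally by $O(N)$.
\end{lemma}

\begin{proof}
The arm, the bolt and the stub of the ceiling always meet the line $x=L-W$, so they keep this vertical order. The ends $a_1$ and $a_0$ are joined by an edge of length $o(1)$. Trapping gives
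\begin{equation}\label{eq:right}
x(b_3)\le x(a_1)+o(1).
\end{equation}
All three slopes are small, and $a_0,a_1,b_3$ lie within $O(W)$ of that line. Hence $|y(b_3)-y(a_1)|=O(W)$.

By (T3), the bolt and the catch always meet a common vertical line, so the bolt stays below the catch. It also stays above the arm. If the bolt reached the vertical line through $a_2$, it would pass both above and below $a_2$. Therefore
\begin{equation}\label{eq:left}
x(b_4)>x(a_2).
\end{equation}

Next we compare the arm and the bolt. Write $\ell,r,u$ for length, run and rise, with subscripts $a$ and $b$. We have $\ell_a-\ell_b=0.1+o(1)$ and $u_a+u_b=O(\sqrt{WL})$. The bound on $|y(b_3)-y(a_1)|$ and Lemma~\ref{lem:strip} give $u_a-u_b=O(W)$. Since $W^{3/2}/L^{1/2}=N^{-5}$,
\[
r_a-r_b=\frac{(\ell_a^2-\ell_b^2)-(u_a^2-u_b^2)}{r_a+r_b}=0.1+o(1).
\]
Equivalently,
\begin{equation}\label{eq:both}
x(b_4)-x(a_2)=x(b_3)-x(a_1)+0.1+o(1).
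\end{equation}
With (\ref{eq:right}) this proves the first claim. With (\ref{eq:left}) it gives $x(a_1)\le x(b_3)+0.1+o(1)$.

Now $x(a_0)\ge L$ by Lemma~\ref{lem:tether}(b), while the length of the path $b_0b_1b_2b_3$ gives $x(b_3)\le L+3$. So $a_0,a_1,b_2,b_3$ all have $x$-coordinate $L+O(1)$. The lid thus has run $L-O(1)$ and rise $O(\sqrt L)$. These four vertices then have heights $O(\sqrt L)$, and in particular $|a_0|\le2L$.

It follows that the arm and the bolt have rises $O(\sqrt L)$, so their runs have changed by $O(1)$. Hence $a_2$ and $b_4$ have moved horizontally by $O(1)$. After $a_2$ there are $O(N^2)$ edges of length at least $D/2$, each adding $O(1/D)$ to the displacement. The other $O(N)$ edges have bounded length. The total is $O(N)$.
\end{proof}

We continue to define the lift of a tab by its run. Call a tab {\em raised} if its lift is at least $0.49$.

\begin{lemma}[The tabs]\label{lem:tabs}
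\leavevmode
\begin{enumerate}
\item[(a)] The two lifts of each token sum to at least $1-o(1)$.
\item[(b)] The raised tabs of each column have total weight at most $2$.
\item[(c)] If the key tab is raised, its rise is at least $0.7$ in absolute value, and $x(a_3)\ge x(a_2)+1.4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The last link of row $2i$ lies between the base and the last link of row $R$, whose right ends are joined by a path of length $O(Ns)=o(1)$. Its first link lies between the base and $a_4a_5$, whose left ends are joined by the short edge $a_5a_6$. By trapping on both sides, the total run of the row is at most the length of the base plus $o(1)$. This is its initial total run plus $o(1)$.

By Lemma~\ref{lem:strip}, the edges of the row other than the tabs change its total run by $O(N/D)$. The two tabs, with lifts $t$ and $t'$, change it by $(1-t-t')/5$. Hence $t+t'\ge1-o(1)$.

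(b) A raised tab of weight $w$ has squared rise at least
\[
(\mu-1/D)^2-(\mu-0.49/5)^2=0.49\,w^2+\frac{0.49\cdot0.51}{25}-o(1)\ge(0.7\,w)^2 .
\]
Fix a column $j$, and let $0<H_0<\dots<H_m\le h+o(1)$ be the heights of rows $1,3,\dots,R$ at $x=(3j+1)D$. Each of these rows passes through the column as one edge of slope $O(1/D)$. A tab of token $i$ in this column lies within $O(W)$ of that abscissa, between rows $2i-1$ and $2i+1$. So its rise satisfies $|u|\le H_i-H_{i-1}+O(W/D)$. Summing over the column,
\begin{equation}\label{eq:column}
\sum|u|\le H_m+O(NW/D)\le2.05+o(1).
\end{equation}
Raised tabs of total weight $3$ or more would contribute at least $2.1$.

(c) The bound on the rise was just proved. For column $k$, the first inequality of (\ref{eq:column}) then gives $H_m\ge0.7-o(1)$. Both ends of the catch lie within $O(W)$ of $x=c$, above row $R$ and below the lid. Their heights thus differ by at most $1.35+o(1)$. The catch is longer than $2$, so its run is at least $\sqrt{4-1.35^2}-o(1)>1.4$. By (T3), $a_3$ is its right end.
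\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:no}]
Follow the family on $[0,\tau^*]$ while maintaining a placement, starting with the initial one. Whenever the lift of an occupied slot falls to $0.49$, move the token to its other slot. Simultaneous moves are made one after another. By Lemma~\ref{lem:tabs}(a), the new slot has lift at least $0.505$, so by uniform continuity there are finitely many moves. Occupied slots are always raised, so every placement is legal by Lemma~\ref{lem:tabs}(b).

Suppose that the key slot is never vacated. Then the key tab is raised throughout $[0,\tau^*]$. By Lemmas~\ref{lem:frame} and~\ref{lem:tabs}(c), the inequalities (T1)--(T3) are all strict at $\tau^*$, and so $\tau^*=\tau_1$. The rise of the key tab starts at $1$ and has absolute value at least $0.7$, so it stays positive. The preceding edge has slope $o(1)$. Hence the bend at time $\tau_1$ is at least $\arcsin(0.7/2.6)-o(1)>0.26$. This is impossible for $\tau_1$ close to $1$. For such $\tau_1$ the key slot is vacated, and the moves up to that moment form a solution.

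Between the arrival of a token on a slot (or time $0$) and its departure, the lift of that slot falls from at least $0.505$ to $0.49$. The bend of a raised tab has absolute value $\arccos(1-t/(5\mu))+o(1)$. So during this interval a fold angle changes by at least a positive absolute constant. The intervals of one token do not overlap, and different tokens use different vertices. Adding these changes proves the last claim.
\end{proof}

\subsection{Opening the seam}

To prove Proposition~\ref{prop:yes}, we first describe motions with slightly wrong edge lengths and then correct them. A {\em draft} is a continuous family of clear drawings of the machine, starting with the initial one, in which the floor is fixed, the ceiling stays horizontal, and each bounded edge changes its length by $O(1/D)$.

\head{Moving tokens.} To carry out a legal move, decrease the lift of the old slot from $1$ to $0$ while increasing that of the new slot from $0$ to $1$. In the column of the old slot, $\sum|u|$ is at most the occupied weight before the move. In the column of the new slot, it is at most the occupied weight after the move. So we pass through states, and the drawings are clear by Lemma~\ref{lem:clear}.

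The tabs keep their lengths. Every other moving edge has a constant run of at least $D/2$ and a bounded rise, so its length changes by $O(1/D)$. A solution therefore gives a draft that ends with the key tab horizontal. We continue it in two ways.

\head{The first draft.} Run the solution backward, now giving the key tab a negative rise. We arrive at the initial drawing with the key piece reflected in the horizontal line through its ends. This differs from the drawing of $P'$ by $O(\rho^2L^3)$, and a final linear interpolation removes the difference. The rope and $a_0$ never move.

\head{The second draft.} Here there is no rope. With the key tab horizontal, all rows have height $o(1)$ for $x\ge c-D/2$. Let $\lambda<2.001$ be the length of the catch. Increase its inclination $\varphi$ to $\pi/2$ by setting
\[
a_2=(c,\;2.04-\lambda\sin\varphi),\quad a_3=(c+\lambda\cos\varphi,\;2.04),\quad b_4=a_2+(0.1,\,0.0005),
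\]
and translate the rest of $A$ after $a_3$ along with $a_3$. The arm and the catch stay above height $0.039$, and so they miss the rows. The bolt stays between them. The lengths of the arm and the bolt change by $O(1/L)$.

Once the catch is vertical, raise $b_4$ to $(c+0.1,\,h-s)$. Now the part of $A$ from $a_1$ onward lies between heights $s$ and $h-2s$, to the right of $b_0b_1$. The part of $B$ from $b_1$ onward lies between heights $h-s$ and $h$, to the left of $a_0a_1$ and below the ceiling. We can therefore translate $A$ and the ceiling by $(10L,0)$, and then by $(0,10L)$. The drawing stays clear.

\begin{proof}[Proof of Proposition~\ref{prop:yes}]
In both drafts, $a_0$ stays in the window with $x\ge L+s$ and $y\ge h+s$. By Lemma~\ref{lem:tether}, the equatorial edges can follow it. Within the window, the true ceiling deviates from the drafted one by $O(L^{-1/2})=o(s)$.

Correct the other edges one at a time, working outward from $a_0$ and from $b_0$. Start each edge at the corrected end of the previous one, keep its drafted direction in the plane, and give it its exact spherical length. Each edge vector changes by $O(1/D)$, so each vertex moves by $O(N^2/D)=o(s)$.

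If the rope is present, do this from $a_0$ as far as $z_0$, and from $b_0$ through $b_4,z_8,\dots$ as far as $z_2$. Then $z_1$ must lie on two circles, centered at $z_0$ and $z_2$. Before the correction these circles cross at $z_1$ at an angle $\pi/2+o(1)$, and their radii are at least $s/3$. Their centers move by $o(s)$. So they have a unique intersection within $o(s)$ of the drafted $z_1$, and we take it.

The correction is continuous, and it changes nothing when the lengths are already exact. Since drafts are clear, the corrected chains are simple inside the window. They are simple outside it by Lemma~\ref{lem:tether}(c). The same argument, applied to the initial state and to that state with the key rise negated, shows that $P,P',Q,Q'$ are simple whether or not there is a solution. If there is one, the first draft yields motions from $P$ to $P'$ and from $Q$ to $Q'$.

The second draft ends with $a_0=(11L,10L)+O(1)$. Consider the discs of radius $3L$ about $b_0$ and $a_0$. They are disjoint and lie in the window. The first misses the ceiling and the second misses the floor. However $B$ and $A$ move while $b_0$ and $a_0$ are fixed, they remain in their respective discs.

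The subchain formed by $q_1b_0$ and $B$ is shorter than $\pi$. By Theorem~\ref{thm:SW} we can flatten it with $q_1b_0$ fixed, and it meets nothing else while doing so. We treat the subchain formed by $q_2a_0$ and $A$ in the same way. Only the fold angles at $q_1$ and $q_2$ remain.

Keeping both subchains straight, move $a_0$ horizontally to the left until $d=d_0$. By Lemma~\ref{lem:tether}(b) this happens at some $x\ge L$. Meanwhile the ceiling and its extension stay near height $10L$ in the window, so nothing collides. The chain is now straight at $q_2$.

It consists of two arcs that start at $q_1$. One lies on the equator and does not contain $-q_1$. The other has length $5\pi/4+o(1)$ and lies on a slightly tilted great circle. The two circles meet only at $\pm q_1$. Rotating the second arc about $q_1$ down to the equator therefore keeps the chain simple until the last instant, when it is flat.
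\end{proof}

\subsection{Trimming to a flat sheet}

\begin{proof}[Proof of Corollary~\ref{cor:flat}]
Consider the cone over $P$, with intrinsic polar coordinates $(r,\theta)$. Normalize so that $b_0$ has $\theta=0$. Then $a_0$ has $\theta=2\pi+\delta$, where $\delta=(1+o(1))\rho L$. The stubs end at $\theta_1$ and $2\pi+\theta_2$, where
\[
\theta_1=\rho L/3\;<\;\theta_2=\delta-\rho L/3 .
\]
Draw a curve on the cone from one boundary ray to the other. It has $r=2$ for $\theta\le\theta_1$, then $r=3$ up to $\theta=\pi$, then $r=1$ up to $\theta=2\pi+\theta_2$, and then $r=2$ again. Three radial segments join these arcs.

The curve crosses each crease once. Unrolled into the plane it is simple, since its two arcs of radius $2$ lie on opposite sides of the angular gap $(\theta_1,\theta_2)$. Keep only a polygonal strip of width about $\rho$ around it. The strip unrolls to a simple polygon with disjoint creases on concurrent lines. Its folded state can be specified by polynomially many rational points, because the creases have rational directions and $1/\rho$ is polynomial in $N$.

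If the token system is solvable, a flattening of $P$ restricts to a collision-free unfolding of the strip. Conversely, in any rigid motion of the strip the crease lines remain concurrent, so we obtain a family of spherical chains with constant edge lengths. The strip contains the copies of $A$, $B$ and both stubs at radius $2$. In a collision-free unfolding these remain simple and disjoint, and Proposition~\ref{prop:no} gives a solution. Lemma~\ref{lem:tokens} finishes the proof.
\end{proof}

\section{Concluding remarks and open questions}

Together with \cite{SW,PS}, our results place the boundary of the spherical carpenter's rule theorem at length $2\pi$. Below it every open chain can be flattened. Arbitrarily little above it, no criterion for flattenability can be checked in polynomial time unless $\mathrm{P}=\mathrm{PSPACE}$.

Our lock depends on three wide panels. We do not know whether unequal panels are essential.

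\begin{open}
What is the complexity of reconfiguring a single-vertex origami whose panels all have the same angle?
\end{open}

The sheet in Corollary~\ref{cor:flat} is far from convex. For the traditional shape of paper, the following question remains.

\begin{open}
Is collision-free rigid unfolding PSPACE-hard for a square sheet whose crease pattern has a bounded number of vertices?
\end{open}

\end{document}
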